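\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage{hyperref}
\allowdisplaybreaks[4]

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Id}{Id}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bx}{{\boldsymbol{x}}}
\newcommand{\HT}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\bt}{\bar\theta}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\en}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\eremk}{\hbox{}\hfill\rule{0.8ex}{0.8ex}}

\title{The Hilbert-transform space--time method for the wave equation:\\ convergence on uniform time meshes, divergence on nearly uniform ones}
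\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We analyze the space--time discretization of the wave equation based on the modified Hilbert transformation, which L\"oscher, Steinbach and Zank proposed as unconditionally stable on the basis of numerical evidence. On uniform time meshes we prove, for every degree~$p$ and with no CFL condition, a stability estimate with a finite loss of space derivatives, and we show that some loss is unavoidable. The temporal order of convergence is optimal for odd~$p$ and one lower for even~$p$. For $p=1$, the worst-case stability constant on $N$ time steps is of exact order~$N^4$, and yet the fully discrete scheme converges optimally for all Courant numbers. On general meshes the method is not unconditionally stable, even in this weak sense. For every odd~$p$ there are asymptotically uniform time meshes on which the stability constant grows faster than any power of~$N$, and the discrete solutions diverge for a $C^\infty$ source.
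\end{abstract}

\section{Introduction}

A conforming space--time discretization of the wave equation is most useful when it needs no CFL condition and its linear system can be solved in parallel. Several formulations are known to have the first property; see \cite{Zlotnik1994,FPZ2026} and the survey~\cite{Gomez2026}. To obtain the second, Ferrari, Moiola, Perinati and Perugia~\cite{FMPP2026} recently analyzed a sparse-grid combination technique. They single out another conforming approach, namely the fast diagonalization solver of Zank~\cite{Zank2025} for the Galerkin--Bubnov scheme of L\"oscher, Steinbach and Zank~\cite{LSZ2022}, and they note that the stability of that scheme has not been analyzed. This paper gives the analysis.

\paragraph{Model problem.} Let $\Omega\subset\R^d$ be bounded and Lipschitz, let $T>0$, and set $Q_T:=\Omega\times(0,T)$. Given $c\in L^\infty(\Omega)$ with a positive lower bound, let $\LL:=-\nabla_\bx\cdot(c^2\nabla_\bx\,\cdot)$ be the self-adjoint operator in $L^2(\Omega)$ with Dirichlet boundary conditions. As in~\cite{LSZ2022}, we take zero initial data:
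\begin{equation}\label{eq:wave}
\partial_t^2u+\LL u=f\quad\text{in }Q_T,\qquad u(\cdot,0)=\partial_tu(\cdot,0)=0.
\end{equation}

\paragraph{Conforming space--time Galerkin scheme.} The scheme of~\cite{LSZ2022} uses continuous piecewise polynomials in time, and applies to the test functions the modified Hilbert transformation of Steinbach and Zank~\cite{SZ2020}. It contains no stabilization term, and it is uniquely solvable on every mesh. The experiments in~\cite{LSZ2022}, for piecewise linear functions, show optimal convergence without a CFL condition. The closest theoretical work is~\cite{LSZ2024}. It treats the projection onto piecewise constants on a uniform mesh that is induced by the transformation, and proves by Fourier analysis that the inf-sup constant is proportional to the mesh size, while smooth functions are still approximated optimally. For the wave equation, its authors report that they could not prove convergence, and that their computed inf-sup constants depend on the mesh.

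\paragraph{Contribution.} We show that the behavior of the scheme depends on the time mesh and on the parity of the temporal degree~$p$.
\begin{itemize}
\item On uniform time meshes, the scheme is stable for every $p$ and every spatial discretization, with a finite loss of space derivatives. The energy estimate without loss fails for every~$p$, near a critical Courant number. For $p=1$ we find the exact growth of the stability constant (Theorem~\ref{th:1}).
\item On uniform time meshes, the scheme with $p=1$ converges optimally in $L^2(Q_T)$ and in the energy norm, with no CFL condition. For general $p$, the temporal order is optimal if and only if $p$ is odd (Theorem~\ref{th:2}).
\item For every odd $p$, there are time meshes whose ratio of largest to smallest step tends to one, on which no polynomial stability bound holds and the scheme diverges for a smooth source. This happens for any sequence of spatial spaces of growing dimension (Theorem~\ref{th:3}).
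\end{itemize}
For $p\ge2$, our error estimate requires a regularity index that we do not compute, and it uses a modified spatial projection of the source. Neither restriction is present for $p=1$.

\smallskip\noindent
All these effects come from a spurious discrete wave whose group velocity changes sign at the critical Courant number. The scheme dissipates this wave effectively only at the ends of the time interval. On a uniform mesh the wave always reaches the ends, and a small modulation of the steps can prevent this. The trapping of grid-scale waves by nonuniform meshes is known for spatial discretizations~\cite{Vichnevetsky1987,BMZ2018}. The loss of one order for certain spline spaces goes back to Dupont~\cite{Dupont1973}, and a parity effect also occurs for the scheme in \cite[Remark~1]{FMPP2026}. Our Fourier analysis extends that of~\cite{LSZ2024} to all degrees and to the wave operator.

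\paragraph{Outline.} Section~\ref{sec:method} describes the scheme, and Section~\ref{sec:results} states the main results. Section~\ref{sec:symbol} studies the symbol on uniform meshes. The three theorems are proved in Sections~\ref{sec:stab}, \ref{sec:conv} and~\ref{sec:div}.

\subsection*{Notation}
For functions of time, $(\cdot,\cdot)$ and $\|\cdot\|$ denote the $L^2$ scalar product and norm, and $Jv(t):=\int_0^tv$. We abbreviate $H^k(0,T;L^2(\Omega))$ by $H^k(L^2)$, and set
\[
\|u\|_E:=\|\partial_tu\|_{L^2(Q_T)}+\|c\nabla_\bx u\|_{L^2(Q_T)}.
\]
Unless stated otherwise, the constants hidden in $\lesssim$, $\gtrsim$, $\asymp$ and $O(\cdot)$ depend only on $p$, $T$, $\Omega$ and~$c$. Finally,
\[
(q,\theta_*):=(p,\pi)\quad\text{if $p$ is odd},\qquad (q,\theta_*):=(p-1,0)\quad\text{if $p$ is even}.
\]

\section{Space--time variational formulation}\label{sec:method}

\subsection{The modified Hilbert transformation}
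Let $\omega_l:=(l+\frac12)\pi/T$ for $l\ge0$. The modified Hilbert transformation is the unitary operator $\HT$ on $L^2(0,T)$ that maps $\sin\omega_lt$ to $\cos\omega_lt$. If $v\in H^1(0,T)$ and $v(0)=0$, then termwise differentiation gives
\begin{equation}\label{eq:Hder}
(\HT v)'=-\HT^*v',\qquad (\HT v)(T)=0.
\end{equation}
By \cite[Lemma~2.1]{SZ2021}, for $w\in L^2(0,T)$,
\[
(\HT w)(t)=\frac1{2T}\,\mathrm{p.v.}\!\int_0^T\Big(\frac1{\sin\frac{\pi(s+t)}{2T}}+\frac1{\sin\frac{\pi(s-t)}{2T}}\Big)w(s)\dd s.
\]
The second kernel is antisymmetric. In the first we insert $\pi/\sin\pi z=\int_\R e^{zy}(1+e^y)^{-1}\dd y$, $0<z<1$, and obtain
\begin{equation}\label{eq:diss}
(w,\HT w)=\frac1\pi\int_\R\Big|\int_0^Te^{\sigma t}w(t)\dd t\Big|^2\frac{\dd\sigma}{1+e^{2T\sigma}}
\ge\frac1{2\pi}\int_0^\infty\Big|\int_0^Te^{-\sigma t}w(T-t)\dd t\Big|^2\dd\sigma .
\end{equation}
In particular, $(w,\HT w)>0$ if $w\ne0$.

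\subsection{Galerkin discretization and modal reduction}
Let $V^\bx\subset H^1_0(\Omega)$ be any finite-dimensional space. Given a mesh $\TT$ of $(0,T)$, let $S=S(\TT)$ consist of the continuous piecewise polynomials of degree at most $p$ that vanish at $t=0$. The scheme of~\cite{LSZ2022}, with exact integration of the source, determines $u_h\in V^\bx\otimes S$ by
\begin{equation}\label{eq:scheme}
(\HT\partial_tu_h,\partial_tv)_{L^2(Q_T)}+(c^2\nabla_\bx u_h,\nabla_\bx\HT v)_{L^2(Q_T)}=(f,\HT v)_{L^2(Q_T)}\quad\text{for all }v\in V^\bx\otimes S.
\end{equation}
Let $\LL_\bx$ be the Galerkin approximation of $\LL$ in $V^\bx$, let $\Pi_0$ be the $L^2(\Omega)$ projection onto $V^\bx$, and set
\[
\Pi_s:=\LL_\bx^{-s}\Pi_0\LL^s,\qquad s\in\mathbb N.
\]
Thus $\Pi_1$ is the Ritz projection. In an orthonormal eigenbasis of $\LL_\bx$, problem~\eqref{eq:scheme} splits into scalar problems, one for each eigenvalue~$\mu$: find $u_h\in S$ such that
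\begin{equation}\label{eq:scalar}
b_\mu(u_h,v):=(\HT u_h',v')+\mu(u_h,\HT v)=(f,\HT v)\quad\text{for all }v\in S.
\end{equation}
They are uniquely solvable by~\eqref{eq:diss}. They are consistent, because \eqref{eq:Hder} gives
\begin{equation}\label{eq:cons}
b_\mu(u,v)=(u''+\mu u,\HT v)\quad\text{for }v\in S,\ u\in H^2(0,T),\ u'(0)=0.
\end{equation}
For $\mu\ge0$, we define the \emph{stability constant}
\[
C(\TT,\mu):=\sup_{0\ne f\in L^2(0,T)}\frac{\en{u_h}}{T\|f\|},\qquad \en{u}:=\|u'\|+\sqrt\mu\,\|u\|.
\]
For the continuous problem, the corresponding quantity is at most~$2$. Every linear functional on $S$ can be written as $(f,\HT\,\cdot)$, with $\|f\|$ equal to its norm. Therefore,
\begin{equation}\label{eq:quasi}
\text{if $0\ne u\in S$ and $|b_\mu(u,v)|\le\beta\|u\|\|v\|$ for all $v\in S$, then }C(\TT,\mu)\ge\frac{\sqrt\mu}{T\beta}.
\end{equation}

\section{Main results}\label{sec:results}

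\subsection{Stability and convergence on uniform meshes}

\begin{theorem}\label{th:1}
For every $p\ge1$ there are $M\in\mathbb N$ and $\lambda_*>0$ with the following properties. Let $\TT$ be the uniform mesh with step $h=T/N$, let $\mu\ge0$, and set $\lambda:=\mu h^2$.
\begin{itemize}
\item[i)] $C(\TT,\mu)\lesssim\min\{N,1+\mu\}^M$.
\item[ii)] $C(\TT,\mu)\gtrsim(|\lambda-\lambda_*|+N^{-2})^{-1}$ for large $N$ and for $\lambda$ in a fixed neighborhood of $\lambda_*$.
\item[iii)] If $p=1$, then $\lambda_*=14\pi^2\zeta(3)/(31\zeta(5))\approx5.167$, and
\[
C(\TT,\mu)\lesssim1+(|\lambda-\lambda_*|+N^{-2})^{-2},\qquad \sup_{\mu\ge0}C(\TT,\mu)\asymp N^4 .
\]
\end{itemize}
\end{theorem}

\begin{remark}[Loss of derivatives]
Part i) gives $\|u_h\|_E\lesssim\|\LL_\bx^M\Pi_0f\|_{L^2(Q_T)}$ for all $N$ and all $V^\bx$. This estimate is false with $M=0$. Indeed, given a large eigenvalue $\mu$, one can choose $N$ such that $|\lambda-\lambda_*|\lesssim1/N$, and then $C(\TT,\mu)\gtrsim N$ by part~ii).\eremk
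\end{remark}

\begin{theorem}\label{th:2}
Let $u$ solve \eqref{eq:wave}, let $\TT$ be uniform with step $h$, and let $V^\bx$ be arbitrary.
\begin{itemize}
\item[i)] If $p=1$ and $u\in H^5(0,T;D(\LL))$, then the solution of \eqref{eq:scheme} satisfies
\begin{align*}
\|u-u_h\|_{L^2(Q_T)}&\lesssim h^2\|\LL u\|_{H^5(L^2)}+\|(\Id-\Pi_1)u\|_{H^5(L^2)},\\
\|u-u_h\|_{E}&\lesssim h\,\|\LL u\|_{H^5(L^2)}+\|\nabla_\bx(\Id-\Pi_0)u\|_{H^5(L^2)}.
\end{align*}
\item[ii)] Let $p\ge1$, $s:=M+1$ and $u\in H^{p+3}(0,T;D(\LL^{s+1}))$. Let $u_h$ solve \eqref{eq:scheme} with $\Pi_sf$ in place of $f$, and set $\mathcal E_\bx:=\sum_{j=0}^s\|(\Id-\Pi_1)\LL^ju\|_{H^1(L^2)}$. Then
\begin{align*}
\|u-u_h\|_{L^2(Q_T)}&\lesssim h^{q+1}\|\LL^su\|_{H^{p+3}(L^2)}+\mathcal E_\bx,\\
\|u-u_h\|_{E}&\lesssim h^{q}\|\LL^su\|_{H^{p+3}(L^2)}+\mathcal E_\bx+\|\nabla_\bx(\Id-\Pi_1)u\|_{L^2(Q_T)}.
\end{align*}
\item[iii)] For even $p$, the order $q=p-1$ is sharp. If $V^\bx$ contains an eigenfunction $\phi$ of $\LL$ and $u=t^{p+1}\phi$, then the solution of \eqref{eq:scheme} satisfies $\|u-u_h\|_E\gtrsim h^{p-1}$ and $\|u-u_h\|_{L^2(Q_T)}\gtrsim h^p$ for small $h$, with constants depending on~$\phi$.
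\end{itemize}
\end{theorem}

\begin{remark}[Spatial terms and the source]
The spatial terms are of optimal order for finite elements on quasi-uniform meshes, under the usual regularity assumptions. If $V^\bx$ is spanned by eigenfunctions of $\LL$, then $\Pi_sf=\Pi_0f$, so part ii) concerns \eqref{eq:scheme} itself. The third-order rate reported for quadratics in \cite[\S3]{LSZ2024} refers to a projection problem without time derivatives. By Theorem~\ref{th:1}~i), the loss in part iii) persists if the source is approximated in time with accuracy $O(h^p)$.\eremk
\end{remark}

\subsection{Divergence on nearly uniform meshes}

\begin{theorem}\label{th:3}
Let $p$ be odd. For all large $\mu$ there is a mesh $\TT_\mu$ of $(0,T)$ such that, as $\mu\to\infty$, all its steps equal $(1+o(1))\sqrt{\lambda_*/\mu}$, uniformly, and the following hold.
\begin{itemize}
\item[i)] $\mu^{-k}C(\TT_\mu,\mu)\to\infty$ for every $k\in\mathbb N$.
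\item[ii)] Let $V^\bx_n$ be any spatial spaces with $\dim V_n^\bx\to\infty$, and let $\mu_n$ be the largest eigenvalue of $\LL_\bx$ on $V_n^\bx$. There is $f\in C^\infty(\R^{d+1})$, vanishing outside $Q_T$, such that the solutions $u_n\in V_n^\bx\otimes S(\TT_{\mu_n})$ of \eqref{eq:scheme} satisfy
\[
\limsup_{n\to\infty}\mu_n^{-k}\|u_n\|_{L^2(Q_T)}=\infty\quad\text{for every }k\in\mathbb N.
\]
\end{itemize}
\end{theorem}

\begin{remark}[Size of the time steps]
The divergence does not rely on large time steps. For piecewise linear functions in time and on uniform meshes of an interval $\Omega$, with $c=1$, one has $\mu_n\sim12/h_\bx^2$. The time steps are then approximately $0.66\,h_\bx$.\eremk
\end{remark}

\section{The symbol on uniform meshes and its properties}\label{sec:symbol}

In Sections~\ref{sec:symbol}--\ref{sec:conv} the mesh is uniform. The substitution $t\mapsto t/h$ turns \eqref{eq:scalar} into the same problem on $(0,N)$, with unit steps, parameter $\lambda$ and source $h^2f$. It leaves the stability constant unchanged. We refer to this as the \emph{scaled} problem.

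\subsection{Block structure}
Set $\theta_k:=(k+\frac12)\pi/N$ for $0\le k<N$, and $\Xi_\theta:=\theta+2\pi\Z$. The numbers $|\xi|$, with $\xi\in\Xi_{\theta_k}$ and $0\le k<N$, run exactly once through the frequencies $\omega_l$ of $(0,N)$. Hence each $w\in L^2(0,N)$ has a unique expansion
\[
w=\sum_k\sum_{\xi\in\Xi_{\theta_k}}W_k(\xi)\cos\xi t,\qquad\|w\|^2=\frac N2\sum_k\|W_k\|_{\ell^2}^2,
\]
and likewise with sines. We call $W_k$ the cosine (or sine) coefficients of $w$. For $\xi\in\Xi_{\theta_k}$ we have
\[
\cos\xi N=0,\qquad\sin\xi N=(-1)^k,\qquad\HT\sin\xi t=\sgn(\xi)\cos\xi t .
\]
We introduce the spaces $\UU:=\spn\{\xi^{-2},\dots,\xi^{-p-1}\}$ and $\YY:=\xi\,\UU$, and the forms
\[
[Y,Z]:=\sum_{\xi\in\Xi_\theta}\sgn(\xi)Y(\xi)Z(\xi),\qquad a_{\theta,\lambda}(U,V):=[(\lambda-\xi^2)U,V].
\]
By the Poisson formula
\begin{equation}\label{eq:poisson}
\sum_{\xi\in\Xi_\theta}e^{i\xi t}=\sum_{j\in\Z}e^{i\theta j}\delta(t-j),
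\end{equation}
the function $\sum_\xi U(\xi)e^{i\xi t}$, for $U\in\UU$, is a continuous piecewise polynomial of degree at most $p$ with integer breakpoints. Its $L^2$ norm on each element is $\|U\|_{\ell^2}$, so its maximum is $O(\|U\|_{\ell^2})$. By counting dimensions, $S$ consists of the sine series with all coefficients in $\UU$, and $\{u-u(N):u\in S\}$ consists of the cosine series with all coefficients in~$\UU$.

Let $u\in H^1(0,N)$, let $U_k$ be the cosine coefficients of $u-u(N)$, and let $V_k$ be the sine coefficients of $v\in S$. Both series may be differentiated termwise, which gives
\begin{equation}\label{eq:bform}
b_\lambda(u,v)=\sum_k\Big(\frac N2a_{\theta_k,\lambda}(U_k,V_k)+(-1)^k\lambda u(N)[\xi^{-1},V_k]\Big).
\end{equation}
If $f_k$ are the cosine coefficients of the source, the scaled problem for $u\in S$ therefore reads
\begin{equation}\label{eq:block}
a_{\theta_k,\lambda}(U_k,V)+\tfrac2N(-1)^k\lambda u(N)[\xi^{-1},V]=[f_k,V]\qquad\text{for all }V\in\UU,\ 0\le k<N.
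\end{equation}
To obtain bounds that are uniform as $\theta\to0$, we use the \emph{regular bases}
\[
(\theta/\xi)^{p+1},\ \ (1-\theta/\xi)\xi^{-n}\ (2\le n\le p)\ \text{ of }\UU,\qquad
(\theta/\xi)^{p},\ \ (1-\theta/\xi)\xi^{-n}\ (1\le n<p)\ \text{ of }\YY .
\]
As sequences indexed by $l$, where $\xi=\theta+2\pi l$, they are analytic in $|\theta|<2\pi$ and linearly independent for each $\theta\in[0,\pi]$. We continue $\sgn\xi$ as $+1$ for $l\ge0$ and $-1$ for $l<0$. The matrices of both forms in these bases are then analytic in $|\theta|<2\pi$.

\subsection{The spurious wave and the critical Courant number}
The block of $a_{\eta,\lambda}$ that belongs to the last $p-1$ regular basis functions is the form
\[
a^0_{\eta,\lambda}(U,V):=\sum_{\xi\in\Xi_\eta\setminus\{\eta\}}\sgn(\xi)(\lambda-\xi^2)(1-\eta/\xi)^2UV\qquad\text{on }\spn\{\xi^{-2},\dots,\xi^{-p}\}.
\]

\begin{lemma}\label{lem:flux}
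Let $\lambda\ge0$ and $0<\theta\le\pi$. If $U$ lies in the kernel of $a_{\theta,\lambda}$, then
\begin{equation}\label{eq:flux}
(\partial_\theta a_{\theta,\lambda})(U,U)=2\sum_{\xi\in\Xi_\theta}\big(p\,\xi^2-(p+1)\lambda\big)\frac{U(\xi)^2}{|\xi|}.
\end{equation}
The same holds for $a^0_{\eta,\lambda}$ at $\eta=0$, with the sum taken over $\Xi_0\setminus\{0\}$.
\end{lemma}
\begin{proof}
The derivative equals $-2\sum|\xi|U^2+2[(\lambda-\xi^2)U,U']$. Since $U'+(p+1)U/\xi$ belongs to $\UU$, we may replace $U'$ by $-(p+1)U/\xi$. For $a^0$, the function $U'-U/\xi$ takes the place of $U'$, and $U'+pU/\xi$ belongs to $\spn\{\xi^{-2},\dots,\xi^{-p}\}$.
\end{proof}

On $\spn\{\xi^{-2},\dots,\xi^{-q-1}\}$, define $a^*_{\eta,\lambda}:=a_{\pi+\eta,\lambda}$ for odd $p$, and $a^*_{\eta,\lambda}:=a^0_{\eta,\lambda}$ for even~$p$. With $\check U(\xi):=U(-\xi)$, we have
\begin{equation}\label{eq:refl}
a^*_{-\eta,\lambda}(\check U,\check V)=-a^*_{\eta,\lambda}(U,V).
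\end{equation}

\begin{lemma}\label{lem:crit}
For every $\lambda\ge0$, the kernel of $a^*_{0,\lambda}$ is spanned by one even function $U_\lambda$. There are $\lambda_*>0$ and an analytic choice of $U_\lambda$ near $\lambda_*$ such that
\[
\gamma(\lambda):=(\partial_\eta a^*_{\eta,\lambda})|_{\eta=0}(U_\lambda,U_\lambda)
\]
has a simple zero at $\lambda_*$.
\end{lemma}
\begin{proof}
All sums are over $\Xi_{\theta_*}\setminus\{0\}$. Let $\UU_e$ and $\UU_o$ be the even and odd subspaces. Since $q$ is odd, $\dim\UU_e=\dim\UU_o+1$. The form $a^*_{0,\lambda}$ vanishes on $\UU_e\times\UU_e$ and on $\UU_o\times\UU_o$. If $V\in\UU_o$ lies in its kernel, testing with $(\lambda-\xi^2)V/\xi\in\UU_e$ gives $\sum(\lambda-\xi^2)^2V^2/|\xi|=0$, so $V=0$. This proves the first claim.

On $\UU_e$, consider the scalar products $\mathbf K(U,W):=\sum|\xi|UW$ and $\mathbf M(U,W):=\sum UW/|\xi|$. Let $\ell(U)$ be the coefficient of $\xi^{-q-1}$ in $U$. Then
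\[
a^*_{0,\lambda}(U,V)=(\lambda\mathbf M-\mathbf K)(U,\xi V)\quad(U\in\UU_e,\ V\in\UU_o),\qquad \xi\,\UU_o=\ker\ell .
\]
Let $0<\lambda_1\le\lambda_2\le\dots$ be the eigenvalues of $\mathbf K$ relative to $\mathbf M$, with $\mathbf M$-orthonormal eigenvectors~$e_i$. We have $\ell(e_1)\ne0$, since otherwise $e_1/\xi$ would be an odd element of the kernel of $a^*_{0,\lambda_1}$. For $\lambda<\lambda_1$ we may take $U_\lambda:=(\mathbf K-\lambda\mathbf M)^{-1}\ell$. Set
\[
G(\lambda):=\ell(U_\lambda)=\sum_i\frac{\ell(e_i)^2}{\lambda_i-\lambda}=\sum_{n\ge0}G_n\lambda^n,\qquad G_n>0.
\]
Then $G=(\mathbf K-\lambda\mathbf M)(U_\lambda,U_\lambda)$ and $G'=\mathbf M(U_\lambda,U_\lambda)$, so \eqref{eq:flux} becomes $\gamma=2G\,(p-\lambda G'/G)$. The quotient $\lambda G'/G$ is the mean of $n$ for the weights $G_n\lambda^n$. Its derivative is the variance divided by $\lambda$, which is positive. As the quotient runs from $0$ to $\infty$ on $(0,\lambda_1)$, it crosses the value $p$ once, and transversally.
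\end{proof}

From now on, $\lambda_*$ is the number constructed in this proof.

\subsection{The projection associated with the time derivatives}

\begin{lemma}\label{lem:sigma}
Let $\Sigma_\theta$ be the self-adjoint operator that represents $[\cdot,\cdot]$ on $\YY\subset\ell^2(\Xi_\theta)$. Then $\|\Sigma_\theta^{-1}\|\lesssim|\theta-\theta_*|^{-1}$ for $0<\theta<\pi$.
\end{lemma}
\begin{proof}
We have $[\xi U,\xi V]=-a_{\theta,0}(U,V)$. At $\theta=0$, the matrix of $[\cdot,\cdot]$ in the regular basis is block diagonal, with blocks $1$ and $-a^0_{0,0}$. By Lemma~\ref{lem:flux}, at every $\theta\in[0,\pi]$ the derivative of the matrix is negative definite on its kernel. Hence every eigenvalue that vanishes does so with negative slope.

Let $n_\theta$ be the dimension of the kernel. The reflection $\xi\mapsto-\xi$ shows that the signature is $1$ at $\theta=0$ and $0$ at $\theta=\pi$, and also that $n_0\equiv p-1$ and $n_\pi\equiv p$ modulo~$2$. Thus the signature is $1-n_0$ just after $0$, and $n_\pi$ just before $\pi$. In between, it drops by $2n_\theta$ at each singular point. So
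\[
n_0+n_\pi+2\sum_{0<\theta<\pi}n_\theta=1.
\]
The only singular point is therefore $\theta_*$, where one eigenvalue has a simple zero.
\end{proof}

In the original variables, let $P_\mu u\in S$ be the Galerkin projection, defined by $b_\mu(u-P_\mu u,v)=0$ for all $v\in S$.

\begin{lemma}\label{lem:P}
Let $u(0)=0$ and $e:=u-P_0u$. Then
\begin{align}
h^{-1/2}\|e\|+\|e'\|&\lesssim\|u\|_{H^2(0,T)},\label{eq:P1}\\
\|e\|+h\|e'\|&\lesssim h^{q+1}\|u\|_{H^{p+3}(0,T)}.\label{eq:P2}
\end{align}
If $p$ is even and $u=t^{p+1}$, then $\|e'\|\gtrsim h^{p-1}$ for small $h$.
\end{lemma}
\begin{proof}
Let $Y_k$ and $E_k$ be the coefficients of $u'$ and $e'$ with respect to $\sin(\xi t/h)$. The derivatives of functions in $S$ are the sine series with coefficients in $\YY$, and also the cosine series with coefficients in $\YY$. Hence $E_k=\mathsf E_{\theta_k}Y_k$, where $\mathsf E_\theta Y$ is the element of $Y+\YY$ that is $[\cdot,\cdot]$-orthogonal to~$\YY$. By Lemma~\ref{lem:sigma},
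\begin{equation}\label{eq:E}
\|\mathsf E_\theta Y\|_{\ell^2}\lesssim|\theta-\theta_*|^{-1}\dist(Y,\YY).
\end{equation}
Testing $E=\mathsf E_\theta Y$ with $(\theta/\xi)^p$ gives $|E(\theta)|\lesssim\theta\|E\|_{\ell^2}$, and so $\sum_\xi|E(\xi)/\xi|\lesssim\|E\|_{\ell^2}$. Since
\[
e(t)=h\sum_{k}\sum_\xi E_k(\xi)\xi^{-1}\big(1-\cos(\xi t/h)\big),
\]
we obtain
\begin{equation}\label{eq:eL2}
\|e\|\lesssim h\|e'\|+h\Big|\sum_k\sigma_k\Big|,\qquad\sigma_k:=\sum_\xi\frac{E_k(\xi)}\xi=O(\|E_k\|_{\ell^2}).
\end{equation}
By \eqref{eq:E}, $\|e'\|$ is at most $O(N)$ times the best approximation error of $u'$. Moreover, $\sum|\sigma_k|\lesssim\sqrt N\|e'\|$. This proves~\eqref{eq:P1}.

Now let $\|u\|_{H^{p+3}}=1$. We integrate by parts $p+2$ times in $Y_k(\xi)=\frac2T\int_0^Tu'\sin(\xi t/h)\dd t$. The boundary term of order $n$ is a multiple of $u^{(n)}(0)(h/\xi)^n$ for odd $n$, and of $(-1)^ku^{(n)}(T)(h/\xi)^n$ for even~$n$. Modulo $\YY$, we find
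\[
Y_k\equiv(-1)^{kp}\alpha h^{p+1}\xi^{-p-1}+R_k,\qquad|\alpha|\lesssim1,\quad|R_k(\xi)|\lesssim h^{p+2}|\xi|^{-p-2},
\]
with $\alpha$ independent of $k$. Subtracting multiples of $\xi^{-p}$ to cancel the entries at $\xi=\theta$ gives
\begin{equation}\label{eq:mod}
\xi^{-p-1}\equiv-\theta^{-1}(1-\theta/\xi)\xi^{-p},\qquad\dist(R_k,\YY)\lesssim h^{p+2}\theta_k^{-2}.
\end{equation}
Thus $\|E_k\|_{\ell^2}\lesssim h^{p+1}/(\theta_k|\theta_k-\theta_*|)$. Summation yields $\|e'\|\lesssim h^q$ and, for even $p$, also $\sum|\sigma_k|\lesssim h^q$.

For odd $p$, the remainders contribute at most $\sum_k h^{p+2}\theta_k^{-2}(\pi-\theta_k)^{-1}\lesssim h^p$ to $\sum\sigma_k$, up to a constant. The main term contributes $\alpha h^{p+1}\sum(-1)^k\sigma(\theta_k)$, where $\sigma(\theta):=\sum_\xi\xi^{-1}(\mathsf E_\theta\xi^{-p-1})(\xi)$. This function is meromorphic near $[0,\pi]$ and is $O(\theta^{-1}(\pi-\theta)^{-1})$ on $(0,\pi)$. Up to a bounded function, it is therefore a combination of $1/\theta$ and $1/(\pi-\theta)$, and its alternating sum is $O(N)$. With \eqref{eq:eL2}, this proves~\eqref{eq:P2}.

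Finally, let $p$ be even and $u=t^{p+1}$, so that $\alpha\ne0$ and $R_k=0$. As $\theta\to0$, the operator $\Sigma_\theta$ has an eigenvalue of size $O(\theta)$, with an eigenvector $Z_\theta$ that tends to $\xi U_0$; here $U_0$ is given by Lemma~\ref{lem:crit}. At $\theta=0$ we have $[\xi^{-p},\xi U_0]\ne0$, with the sum over $\xi\ne0$. Otherwise $\xi U_0$ would be orthogonal to $\xi^{-1},\dots,\xi^{-p}$, hence to $U_0$, whereas $[U_0,\xi U_0]>0$. Testing with $Z_\theta$ now shows that $\|\mathsf E_\theta((1-\theta/\xi)\xi^{-p})\|_{\ell^2}\gtrsim1/\theta$. By \eqref{eq:mod}, $\|e'\|\gtrsim\|E_0\|_{\ell^2}\gtrsim h^{p+1}\theta_0^{-2}\asymp h^{p-1}$.
\end{proof}

\section{Proof of the stability estimates}\label{sec:stab}

\subsection{Auxiliary result}
The lower bound \eqref{eq:diss} controls no Sobolev norm. For discrete solutions, however, it controls the values near the final time, because such solutions satisfy a recurrence of bounded order.

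\begin{proposition}\label{prop:end}
There is $M_0=M_0(p)$ such that, for all $N\ge1$ and $\lambda\ge0$, the solution $u$ of the scaled problem with source $f$ satisfies
\[
\kappa^2|u(N)|^2\lesssim\mathsf F\|u\|+\mathsf F^2,\qquad\|u\|\lesssim N^{M_0}\mathsf F,\qquad\text{where }\kappa:=\frac\lambda{1+\lambda},\quad\mathsf F:=\frac{\|f\|}{1+\lambda}.
\]
\end{proposition}
\begin{proof}
\emph{Step 1: the determinant.} In the regular basis, the matrix of $a_{\theta,\lambda}/(1+\lambda)$ is affine in $\kappa$, so it is defined for all $\kappa\in[0,1]$. Its determinant $\mathsf D_\kappa(\theta)$ does not vanish identically in $\theta$. Otherwise we could take $N=2$ and combine kernel elements of the two blocks into a nonzero $v\in S$ with $v(N)=0$ and $(1-\kappa)(\HT v',v')+\kappa(v,\HT v)=0$. This contradicts~\eqref{eq:diss}.

We claim that there is $r\in\mathbb N$ such that, for each $\kappa$ and suitable $\vartheta_1,\dots,\vartheta_r\in[0,\pi]$,
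\begin{equation}\label{eq:det}
|\mathsf D_\kappa(\theta)|\gtrsim\prod_{j=1}^r|\theta-\vartheta_j|\qquad\text{on }[0,\pi].
\end{equation}
Given $\kappa_0$, choose a circle about $0$, with radius in $(\pi,2\pi)$, on which $\mathsf D_{\kappa_0}$ has no zero. For $\kappa$ near $\kappa_0$, the number of zeros inside is constant by Rouch\'e's theorem. We divide them out, apply the minimum modulus principle, and replace each zero by its nearest point in $[0,\pi]$. Compactness of $[0,1]$ gives \eqref{eq:det}, after adding factors if necessary.

\emph{Step 2: a recurrence.} Extend $y:=u-u(N)$ to $\R$ by its cosine series. It is odd about $t=N$. Let $\tau$ be the unit shift, and set
\[
Z(z):=(1-z)\prod_{j=1}^r(z-\cos\vartheta_j),\qquad\mathsf A:=\kappa|u(N)|+\max_{[N-r-1,N]}|y|.
\]
We have $\|\xi^{-1}\|_{\ell^2}\lesssim1/\theta$. Hence \eqref{eq:block}, \eqref{eq:det} and Cramer's rule give
\[
|Z(\cos\theta_k)|\,\|U_k\|_{\ell^2}\lesssim\frac{\|f_k\|_{\ell^2}}{1+\lambda}+\frac{\kappa|u(N)|}N .
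\]
The operator $(\tau+\tau^{-1})/2$ multiplies the $k$th block by $\cos\theta_k$, and $\sum_k\|f_k\|_{\ell^2}\le\sqrt2\|f\|$. Summing over $k$, we get
\[
\big\|Z\big(\tfrac{\tau+\tau^{-1}}2\big)y\big\|_{L^\infty(\R)}\lesssim\mathsf F+\mathsf A.
\]
This is a recurrence of order $2r+2$ whose characteristic roots have modulus one. Moreover, $|y|\le\mathsf A$ on $[N-r-1,N+r+1]$. Solving the first-order factors one after another yields
\begin{equation}\label{eq:growth}
|y(N-t)|\lesssim(1+t)^{2r+2}(\mathsf A+\mathsf F)\qquad\text{for }t\ge0.
\end{equation}

\emph{Step 3: compactness.} We show that
\begin{equation}\label{eq:obs}
\mathsf A^2\lesssim(1-\kappa)(\HT u',u')+\kappa(u,\HT u)+\mathsf F^2 .
\end{equation}
If this fails, there is a sequence of problems with $\mathsf A=1$ for which the right-hand side tends to zero. For fixed $N$ both quadratic forms are positive definite on $S$, so $N\to\infty$. By \eqref{eq:growth} we may assume that $\kappa\to\bar\kappa$, that $\kappa u(N)\to\alpha$, and that the polynomial pieces of $y(N-\cdot)$ converge. Their limit $Y$ is continuous, with $Y(0)=0$. By an inverse estimate, the derivatives also satisfy the bound in~\eqref{eq:growth}.

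We apply \eqref{eq:diss} to $(1-\kappa)u'$ and to $\kappa u$. Dominated convergence and Fatou's lemma show that the Laplace transforms of $(1-\bar\kappa)Y'$ and $\alpha+\bar\kappa Y$ vanish on $(0,\infty)$. Both functions therefore vanish. Since $Y(0)=0$, it follows that $\alpha=0$ and $Y=0$. This contradicts $\mathsf A=1$.

The two quadratic terms in \eqref{eq:obs} add up to $(f,\HT u)/(1+\lambda)\le\mathsf F\|u\|$, which proves the first estimate. Since $u=y-y(0)$, \eqref{eq:growth} gives $\|u\|\lesssim N^{2r+5/2}(\sqrt{\mathsf F\|u\|}+\mathsf F)$. The second estimate follows with $M_0=4r+5$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:1}, parts i) and ii)}
Proposition~\ref{prop:end} and an inverse estimate give $C(\TT,\mu)\lesssim N^{M_0}$. For the bound in terms of $\mu$, we use a perturbation argument in the style of Schatz~\cite{Schatz1974}, in the original variables. By \eqref{eq:cons}, problem \eqref{eq:scalar} is equivalent to $u_h=P_0J^2(f-\mu u_h)$, that is,
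\[
(\Id+\mu J^2)u_h=P_0J^2f+\mu(\Id-P_0)J^2u_h .
\]
The inverse of $\Id+\mu J^2$ maps $g$ to $g-\sqrt\mu\int_0^t\sin(\sqrt\mu(t-s))g(s)\dd s$. So \eqref{eq:P1} yields
\[
\|u_h\|\lesssim(1+\sqrt\mu)\big(\|f\|+\mu h^{1/2}\|u_h\|\big),\qquad\|u_h'\|\lesssim\|f\|+\mu\|u_h\|.
\]
If $(1+\mu)^3h$ is small enough, then $C(\TT,\mu)\lesssim(1+\mu)^{3/2}$. Otherwise $N\lesssim(1+\mu)^3$. This proves i) with $M=3M_0$.

For ii), we return to the scaled problem. By Lemma~\ref{lem:crit}, the matrix of $a^*_{\eta,\lambda}$ in the monomial basis has a simple small eigenvalue, analytic near $(0,\lambda_*)$. It is odd in $\eta$ by \eqref{eq:refl}, and its slope at $\eta=0$ is a multiple of $\gamma(\lambda)$. It is therefore $O(|\eta|(|\lambda-\lambda_*|+\eta^2))$. Let $U$ be the normalized eigenvector, multiplied by $1-\eta/\xi$ if $p$ is even. In the even case, the pairing of $U$ with the remaining basis function $(\eta/\xi)^{p+1}$ is $O(\eta^3)$. Thus each of the two blocks with $\theta_k$ closest to $\theta_*$ contains some $U\ne0$ with
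\[
|a_{\theta_k,\lambda}(U,V)|\lesssim N^{-1}(|\lambda-\lambda_*|+N^{-2})\|U\|_{\ell^2}\|V\|_{\ell^2}\quad\text{for all }V\in\UU .
\]
The two cosine series vanish at $N$, and a nontrivial combination of them vanishes at $0$. We apply \eqref{eq:bform} and \eqref{eq:quasi} to this combination.\qed

\subsection{Proof of Theorem~\ref{th:1}, part iii)}\label{sec:linear}
Let $p=1$ and consider the scaled problem. By part i), we may assume $\lambda\ge N^{-2}$. Set
\[
\bt:=\pi-\theta,\quad X:=4\sin^2\tfrac\theta2,\quad s_n:=\sum_{\xi\in\Xi_\theta}\frac{\sgn\xi}{\xi^n},\quad\Lambda:=\frac{s_2}{s_4},\quad m:=X^2s_4,\quad g:=Xs_3,\quad\Delta:=m(\lambda-\Lambda).
\]
For these functions, a subscript $k$ means evaluation at $\theta_k$. Write $U_k=y_kX_k\xi^{-2}$. Since $\sum_\xi\xi^{-2}=1/X$, the nodal values are $u(j)=u(N)+\sum_k y_k\cos\theta_kj$. Equation \eqref{eq:block} and the condition $u(0)=0$ become
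\begin{equation}\label{eq:lin}
\Delta_ky_k+\tfrac2N(-1)^k\lambda g_ku(N)=F_k,\qquad u(N)+\sum_ky_k=0,
\end{equation}
where $F_k:=[f_k,X_k\xi^{-2}]$. As $\|X\xi^{-2}\|_{\ell^2}\asymp1$, we have $N\sum F_k^2\lesssim\|f\|^2$. Conversely, every vector $(F_k)$ arises from a source with $\|f\|^2\asymp N\sum F_k^2$.

\emph{Step 1: the symbol.} The functions $m/\bt$ and $\theta g$ are analytic and positive on $[0,\pi]$. The function $\Lambda$ is analytic there and even about $\pi$, and $\Lambda=\theta^2+O(\theta^5)$ at $0$. Also, $\Lambda(\pi)=s_3(\pi)/(2s_5(\pi))$. By \eqref{eq:flux} this is $\lambda_*$, and it has the value stated in the theorem. Summing geometric series gives
\[
s_n=\frac1{(n-1)!}\int_0^\infty\tau^{n-1}\frac{\sinh\bt\tau}{\sinh\pi\tau}\dd\tau\qquad(n=2,4).
\]
So $6/\Lambda$ is the mean of $\tau^2$ for the density proportional to $\tau\sinh(\bt\tau)/\sinh(\pi\tau)$. Its derivative in $\bt$ is the covariance of the increasing functions $\tau^2$ and $\tau\coth\bt\tau$. This is positive, and it is asymptotic to $\bt\operatorname{Var}(\tau^2)/3$ as $\bt\to0$. Hence $\Lambda'\asymp\theta\bt$. As a function of $X\in[0,4]$, $\Lambda$ is thus of class $C^2$, with positive derivative.

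Define $\theta_\lambda\in(0,\pi]$ by $\Lambda(\theta_\lambda)=\min\{\lambda,\lambda_*\}$, and let $X_\lambda$ and $\bt_\lambda$ be the corresponding values. Then $\theta_\lambda^2\asymp\lambda/(1+\lambda)$. For $\lambda\le\lambda_*$,
\[
\lambda-\Lambda=(X_\lambda-X)\,\nu,\qquad\nu\asymp1,\quad\Big|\frac{\mathrm d\nu}{\mathrm dX}\Big|\lesssim1,\qquad|X_\lambda-X|\asymp|\theta-\theta_\lambda|(\theta+\theta_\lambda)(\bt+\bt_\lambda).
\]
For $\lambda>\lambda_*$, we have $\lambda-\Lambda\asymp\lambda-\lambda_*+\bt^2$. Set
\[
\varrho:=\min\{1,|\lambda-\lambda_*|\}+N^{-2},\qquad\delta:=\min\{\theta,\bt,|\theta-\theta_\lambda|\},\qquad\Theta:=\{\theta:\delta\ge\pi/(2N)\}.
\]
On $\Theta$, the preceding relations give
\[
|\Delta|\gtrsim\varrho\sqrt{1+\lambda}\,(\theta+\sqrt\lambda)\min\{\bt,|\theta-\theta_\lambda|\},\qquad\theta\min\{\bt,|\theta-\theta_\lambda|\}\gtrsim\theta_\lambda\delta,
\]
and therefore
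\begin{equation}\label{eq:symb}
\frac{\theta+\sqrt\lambda}{|\Delta|}\lesssim\frac1{\varrho\delta\sqrt{1+\lambda}},\qquad\frac{(\theta+\sqrt\lambda)\lambda g}{|\Delta|}\lesssim\frac{\sqrt\lambda}{\varrho\delta},\qquad\frac{|\Delta'|}{|\Delta|}+\frac{|g'|}g\lesssim\frac1\delta .
\end{equation}
Let $\theta_{k_0}$ be a grid point closest to $\theta_\lambda$, and let $\sum'$ omit $k_0$. All other grid points lie in $\Theta$, which consists of at most two intervals. We have $\sum'\delta_k^{-2}\lesssim N^2$. An alternating sum is bounded by the maximum plus the total variation, so
\begin{equation}\label{eq:abel}
|G|+\delta|G'|\le B/\delta\ \text{ on }\Theta\qquad\Longrightarrow\qquad\Big|\sum\nolimits'(-1)^kG(\theta_k)\Big|\lesssim BN .
\end{equation}

\emph{Step 2: reduction to $u(N)$.} We solve the first equation of \eqref{eq:lin} for $y_k$, $k\ne k_0$, and the second for $y_{k_0}$. We use \eqref{eq:symb}, the Cauchy--Schwarz inequality, and \eqref{eq:abel} with $G=\lambda g/\Delta$, to obtain
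\[
\Big(\sum\nolimits'(\theta_k+\sqrt\lambda)^2y_k^2\Big)^{1/2}+\sqrt\lambda\,|y_{k_0}|\lesssim\varrho^{-1}\big(\sqrt\lambda\,|u(N)|+\sqrt N\|f\|\big).
\]
Since $\theta_{k_0}\lesssim\sqrt\lambda$ and $\|u'\|^2=\frac N2\sum X_ky_k^2$, it follows that
\begin{equation}\label{eq:red}
\en u\lesssim\varrho^{-1}\big(\sqrt{\lambda N}\,|u(N)|+N\|f\|\big).
\end{equation}
If $\lambda$ is bounded below by a positive constant, Proposition~\ref{prop:end} gives $\lambda|u(N)|^2\lesssim\|f\|\,\en u+\|f\|^2$. Then \eqref{eq:red} yields $\en u\lesssim N\varrho^{-2}\|f\|$, which is the asserted upper bound.

\emph{Step 3: small $\lambda$.} By continuity in $\lambda$, we may assume $\cos N\theta_\lambda\ne0$. Eliminating all $y_k$ from \eqref{eq:lin} gives
\begin{equation}\label{eq:D}
D\,u(N)=-\sum_k\frac{F_k}{\Delta_k},\qquad D:=1-\frac2N\sum_k(-1)^k\frac{\lambda g_k}{\Delta_k}.
\end{equation}
As a polynomial in $X$, the function $\cos N\theta$ has the simple zeros $X_k$. Its reciprocal has the partial fraction expansion
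\begin{equation}\label{eq:pf}
\frac1{\cos N\theta}=\frac2N\sum_k(-1)^k\frac{\sin\theta_k}{X_k-X(\theta)}.
\end{equation}
We evaluate \eqref{eq:pf} at $\theta_\lambda$ and at $0$, and use $\lambda=X_\lambda\nu(0)$. This gives
\[
D=\frac1{\cos N\theta_\lambda}+\frac{2X_\lambda}N\sum_k(-1)^k\frac{\Psi(\theta_k)}{X_\lambda-X_k},\qquad\Psi:=\frac{\sin\theta}X-\frac{g\,\nu(0)}{m\,\nu}.
\]
Both terms of $\Psi$ are $\theta^{-1}+O(\theta)$ at $0$, and Step~1 gives $|\Psi|\lesssim\theta/\bt$ and $|\Psi'|\lesssim\bt^{-2}$. So \eqref{eq:abel} applies to $\Psi/(X_\lambda-X)$ with $B\lesssim1$. For the term $k_0$ we use $|\cos N\theta_\lambda|\le N|\theta_\lambda-\theta_{k_0}|$. We conclude that $D\cos N\theta_\lambda=1+O(\lambda)$. The same bound for $k_0$, together with \eqref{eq:symb}, gives $\sum_k\cos^2(N\theta_\lambda)\Delta_k^{-2}\lesssim N^2/\lambda$. For small $\lambda$, \eqref{eq:D} now yields $\sqrt\lambda|u(N)|\lesssim\sqrt N\|f\|$. By \eqref{eq:red}, the upper bound is proved.

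\emph{Step 4: sharpness.} Let $N$ be large and choose $\lambda$ with $\bt_\lambda=2\pi/N$. Then all grid points lie in $\Theta$, and $\cos N\theta_\lambda=\cos N\pi$. Subtracting the corresponding instances of \eqref{eq:pf} gives
\[
\sum_k(-1)^k\frac{\tan(\theta_k/2)}{X_\lambda-X_k}=0 .
\]
Write $g/\Delta=\Gamma\tan(\theta/2)/(X_\lambda-X)$ with $\Gamma:=g\cot(\theta/2)/(m\nu)$. Near $\pi$ we have $|\Gamma'|\lesssim\bt$. Hence $(\Gamma-\Gamma(\pi))\tan(\theta/2)/(X_\lambda-X)$ satisfies the hypothesis of \eqref{eq:abel} with $B\lesssim1$, and $|D|\lesssim1$.

Choose $F_{N-1}:=-D\Delta_{N-1}$ and all other $F_k$ zero. Since $|\Delta_{N-1}|\asymp|\Delta_{N-2}|\asymp N^{-3}$, this corresponds to a source with $\|f\|\lesssim N^{-5/2}$. The solution of \eqref{eq:lin} has $u(N)=1$ and $|y_{N-2}|\gtrsim N^2$. Thus $\en u\gtrsim N^{5/2}$ and $C(\TT,\mu)\gtrsim N^4$.\qed

\section{Proof of convergence}\label{sec:conv}

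\subsection{Auxiliary result}
For $p=1$, the growth of the stability constant is harmless when the data are smooth in time.

\begin{lemma}\label{lem:smooth}
Let $p=1$ and $|\lambda-\lambda_*|\le1$. The solution of \eqref{eq:scalar} satisfies $\|u_h\|\lesssim\|f\|_{H^3(0,T)}$. Moreover, $\|P_\mu u\|\lesssim\|u\|_{H^5(0,T)}$ if $u(0)=0$.
\end{lemma}
\begin{proof}
We use the notation of Section~\ref{sec:linear}; here $\theta_\lambda\gtrsim1$. Suppose that the data of \eqref{eq:lin} have the form
\begin{equation}\label{eq:class}
F_k=\tfrac2N(-1)^k\alpha(\theta_k)+\rho_k,\qquad|\alpha|\le\frac B\theta,\quad|\alpha'|\le\frac{B\bt}{\theta^2},\quad|\rho_k|\le\frac{B\bt_k}{N^2\theta_k^2}.
\end{equation}
We claim that the solution has norm $O(BN^{5/2})$ in $L^2(0,N)$.

Set $\beta:=\alpha(\pi)/(\lambda g(\pi))$ and $\tilde\alpha:=\alpha-\beta\lambda g$. Then $|\tilde\alpha|\lesssim B\bt^2/\theta$ and $|\tilde\alpha'|\lesssim B\bt/\theta^2$. Define $\tilde u\in S$ by
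\[
\tilde u(N):=\beta,\qquad\tilde y_k:=\big(\tfrac2N(-1)^k\tilde\alpha(\theta_k)+\rho_k\big)/\Delta_k\quad(k\ne k_0),\qquad\tilde y_{k_0}:=-\beta-\sum\nolimits'\tilde y_k .
\]
Since $|\Delta|\gtrsim\bt^2|\theta-\theta_\lambda|$, the bound \eqref{eq:abel} applies to $\tilde\alpha/\Delta$ with constant $O(B)$. Also, $\sum'|\rho_k/\Delta_k|\lesssim BN^{-2}\sum'\delta_k^{-2}\lesssim B$. Hence $|\tilde y_{k_0}|\lesssim B$ and $\|\tilde u\|\lesssim B\sqrt N$.

The function $\tilde u$ satisfies all equations in \eqref{eq:lin} except the one with index $k_0$. There the residual is $O(B\varrho/N)$, because $|\Delta_{k_0}|\lesssim\varrho/N$ and $\bt_{k_0}^2\lesssim\varrho$. This residual comes from a source of norm $O(B\varrho/\sqrt N)$. By Theorem~\ref{th:1}~iii), the solution differs from $\tilde u$ by $O(B\sqrt N/\varrho)$, and the claim follows.

Back on $(0,T)$, the claim is a bound of order $B/h^2$. It remains to verify \eqref{eq:class} with $B$ of order $h^2$ times the relevant norm. For $\psi\in H^5(0,T)$, the cosine coefficients of $\psi(h\,\cdot)$ are
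\begin{equation}\label{eq:cos}
\frac2N\Big(\frac{(-1)^k\psi(T)}\xi-\frac{h\psi'(0)}{\xi^2}-\frac{(-1)^kh^2\psi''(T)}{\xi^3}+\frac{h^3\psi'''(0)}{\xi^4}+O\Big(\frac{h^4\|\psi\|_{H^5}}{|\xi|^5}\Big)\Big).
\end{equation}
For $\psi\in H^3(0,T)$, the first two terms leave the remainder $O(h^2|\xi|^{-3}\|\psi\|_{H^3})$. The scaled source $h^2f$ therefore gives
\[
F_k=\frac{2h^2}N\Big((-1)^kf(T)g_k-hf'(0)\frac{m_k}{X_k}+O\big(h^2\theta_k^{-3}\|f\|_{H^3}\big)\Big).
\]
Since $N\theta_k\bt_k\gtrsim1$, this is \eqref{eq:class} with $B\lesssim h^2\|f\|_{H^3}$.

For the second assertion, let $Iu$ be the nodal interpolant of $u$, and let $U_k$ be the cosine coefficients of $u(h\,\cdot)-u(T)$. They are given by \eqref{eq:cos} without the first term, and $Iu$ has $y_k=\sum_\xi U_k(\xi)$. By \eqref{eq:bform}, $P_\mu u-Iu$ solves \eqref{eq:lin} with $F_k=\mathcal F_{\theta_k}(U_k)$, where
\[
\mathcal F_\theta(U):=\sum_{\xi\in\Xi_\theta}\Big(X\sgn(\xi)\frac{\lambda-\xi^2}{\xi^2}-\Delta\Big)U(\xi).
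\]
The weights are bounded, and the weight at $\xi=\theta$ is $O(\theta^2)$. So $\mathcal F_\theta(U)=O(\theta^{2-n})$ if $|U|\le|\xi|^{-n}$ and $n\ge2$. Furthermore, $\mathcal F_\theta(\xi^{-2})=0$. The functions $\mathcal F_\theta(\xi^{-3})$ and $\mathcal F_\theta(\xi^{-4})$ are analytic on $(0,\pi]$ and meromorphic at $0$. The first is even about $\pi$ and the second is odd. Thus \eqref{eq:class} holds with $B\lesssim h^2\|u\|_{H^5}$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:2}}
For a scalar function $z$ with $z(0)=0$, the difference $P_\mu z-P_0z$ solves \eqref{eq:scalar} with source $\mu(z-P_0z)$. By \eqref{eq:P2} and the Poincar\'e inequality,
\begin{equation}\label{eq:modal}
\|z-P_\mu z\|+h\en{z-P_\mu z}\lesssim h^{q+1}(1+\mu)\big(1+C(\TT,\mu)\big)\|z\|_{H^{p+3}(0,T)}.
\end{equation}
Let $z:=\Pi_su$, where $s=1$ in part i). Let $z_h$ solve \eqref{eq:scheme} with source $\partial_t^2z+\LL_\bx z$. By \eqref{eq:cons}, $z_h$ is obtained by applying $P_\mu$ to each eigencomponent of $z$. Note that $\LL_\bx^sz=\Pi_0\LL^su$, and that all eigenvalues satisfy $1+\mu\lesssim\mu$.

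\emph{Part i).} For $|\lambda-\lambda_*|\ge1$ we have $C(\TT,\mu)\lesssim1$, and we use \eqref{eq:modal}. For $|\lambda-\lambda_*|\le1$ we have $\mu h^2\asymp1$, and we use Lemma~\ref{lem:smooth} with an inverse estimate. Summing over the components gives
\[
\|z-z_h\|_{L^2(Q_T)}+h\|z-z_h\|_E\lesssim h^2\|\LL u\|_{H^5(L^2)}.
\]
The function $u_h-z_h$ solves \eqref{eq:scheme} with source $\rho:=(\Pi_0-\Pi_1)\partial_t^2u$. The same distinction of cases gives
\[
\|u_h-z_h\|_{L^2(Q_T)}\lesssim\|\rho\|_{H^3(L^2)},\qquad\|u_h-z_h\|_E\lesssim\|\nabla_\bx\rho\|_{H^3(L^2)}.
\]
To conclude, we use $\Pi_0-\Pi_1=\Pi_0(\Id-\Pi_1)=\Pi_1(\Pi_0-\Id)$ and the best approximation property of the Ritz projection.

\emph{Part ii).} By \eqref{eq:modal} and Theorem~\ref{th:1}~i),
\[
\|z-z_h\|_{L^2(Q_T)}+h\|z-z_h\|_E\lesssim h^{q+1}\|\LL^su\|_{H^{p+3}(L^2)}.
\]
The function $u_h-z_h$ has the source $\Pi_s\LL u-\LL_\bx\Pi_su=\LL_\bx^{-M}(\Pi_1-\Pi_0)\LL^su$. Theorem~\ref{th:1}~i) gives $\|u_h-z_h\|_E\lesssim\mathcal E_\bx$. Finally,
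\[
u-z=(\Id-\Pi_1)u+\sum_{j=1}^{s-1}\LL_\bx^{-j}(\Pi_0-\Pi_1)\LL^ju,
\]
and $\LL_\bx^{-j}$ is bounded from $L^2(\Omega)$ to $H^1_0(\Omega)$ uniformly in $V^\bx$.

\emph{Part iii).} Here $u_h=\phi\,P_\mu t^{p+1}$ with $\mu$ fixed, and $\en{(P_\mu-P_0)t^{p+1}}\lesssim h^p$. The first lower bound follows from Lemma~\ref{lem:P}. Interpolation and an inverse estimate give $\|u-u_h\|_E\lesssim h^p+h^{-1}\|u-u_h\|_{L^2(Q_T)}$, which implies the second.\qed

\section{Proof of divergence on nearly uniform meshes}\label{sec:div}

Let $p$ be odd, and let $\xi$ range over $\Xi_\pi$. We construct a packet of the spurious wave that stays in the middle of the time interval. We prescribe a Gaussian envelope, and solve for a mesh density $\kappa$ that supports it.

\subsection{An expansion to all orders}
Let $z\in\R$ be a slow variable and $\eps$ a formal parameter. For a smooth function $\kappa(z)>0$, set
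\[
D_\xi:=i\xi\kappa+\eps\partial_z,\qquad D_\xi^{-1}=\sum_{k\ge0}\big(-\eps(i\xi\kappa)^{-1}\partial_z\big)^k(i\xi\kappa)^{-1}.
\]
The coefficient of $\eps^k$ in $D_\xi^{n}$, $n\in\Z$, is a differential operator that is homogeneous of degree $n-k$ in~$\xi$. We may therefore define the $p\times p$ matrix $\BB=\sum_k\eps^k\BB_k$ by
\begin{equation}\label{eq:B}
\BB_{mn}:=\sum_\xi i\sgn(\xi)\,(-D_\xi)^{-m}(D_\xi^2+\lambda_*)D_\xi^{-n},\qquad2\le m,n\le p+1,
\end{equation}
with absolute convergence at each order. The coefficients of $\BB_k$ are polynomials in $\kappa^{\pm1}$ and in the derivatives of $\kappa$. In particular, $\BB_0=B_0(\kappa)$ is a matrix, and $\BB_1=B_1(\kappa)\partial_z$ plus a term of order zero.

The complex conjugate of $D_\xi$ is $D_{-\xi}$, and its transpose is $-D_{-\xi}$. Hence each $\BB_k$ is real and formally skew-adjoint. For real $W$, the Lagrange identity gives
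\begin{equation}\label{eq:lagr}
2W\cdot\BB W=\partial_z\Phi,\qquad\Phi=\eps\,W\cdot B_1(\kappa)W+\sum_{k\ge2}\eps^k\Phi_k .
\end{equation}
Here $\Phi_k$ is a quadratic form in $W$ and its derivatives, with coefficients of the same type as those of~$\BB_k$.

\begin{lemma}\label{lem:formal}
There are $0\ne w_0\in\R^p$ and real polynomials $\kappa_k(z)$ and $w_k(z)$, the latter $\R^p$-valued, such that $\BB W=0$ as a formal series in $\eps$, where
\[
\kappa=1+\sum_{k\ge1}\eps^k\kappa_k,\qquad W=e^{-z^2/2}\sum_{k\ge0}\eps^kw_k .
\]
\end{lemma}
\begin{proof}
For constant $\kappa$ and $w=(w^{(2)},\dots,w^{(p+1)})\in\R^p$, set $U^w:=\sum_nw^{(n)}(i\kappa\xi)^{-n}$. Since $D_\xi=i\kappa(\xi+\eps\partial_z/(i\kappa))$, formula \eqref{eq:B} gives
\[
v\cdot B_0(\kappa)w=i\kappa^2a_{\pi,\lambda}(U^w,\overline{U^v}),\qquad v\cdot B_1(\kappa)w=\kappa\,(\partial_\theta a_{\theta,\lambda})|_{\theta=\pi}(U^w,\overline{U^v}),\qquad\lambda=\lambda_*/\kappa^2,
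\]
where the forms are extended bilinearly. By Lemma~\ref{lem:crit}, for $\kappa$ near $1$ the kernel of the skew matrix $B_0(\kappa)$ is spanned by the vector $w(\kappa)$ with $U^{w(\kappa)}=U_\lambda$. This vector is real because $U_\lambda$ is even. Moreover, $w(\kappa)\cdot B_1(\kappa)w(\kappa)=\kappa\gamma(\lambda_*/\kappa^2)$ has a simple zero at $\kappa=1$.

Let $w_0:=w(1)$, and let $\Pi_\perp$ be the orthogonal projection onto $w_0^\perp$. The map
\[
(w,\kappa)\mapsto\big(\Pi_\perp B_0(\kappa)w,\ w\cdot B_1(\kappa)w\big),\qquad w\in w_0+w_0^\perp,
\]
vanishes at $(w_0,1)$, and its Jacobian $\mathcal J$ there is invertible. Indeed, $B_0(1)$ is invertible on $w_0^\perp$. The first component thus vanishes exactly on the curve of normalized kernel vectors, and along this curve the second component has a simple zero.

We now solve
\[
\Pi_\perp e^{z^2/2}\BB W=0,\qquad\eps^{-1}e^{z^2}\Phi=0,\qquad w_k\in w_0^\perp\ \text{ for }k\ge1.
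\]
Both equations hold at order zero. At order $\eps^k$, they state that $\mathcal J(w_k,\kappa_k)$ equals a polynomial in $z$ determined by the earlier terms. This defines the polynomials recursively.

The first equation gives $\BB W=\rho\,e^{-z^2/2}w_0$ for a scalar series $\rho$. The second equation and \eqref{eq:lagr} give $0=W\cdot\BB W=\rho\,e^{-z^2}|w_0|^2$. Hence $\rho=0$.
\end{proof}

\subsection{Construction of the mesh and of the trapped mode}

\begin{proposition}\label{prop:trap}
Let $k\in\mathbb N$. For all large real $L$ there are a mesh of $(0,L)$, with steps $1+o(1)$ as $L\to\infty$, and a function $0\ne u\in S$ such that
\[
|b_{\lambda_*}(u,v)|\le L^{-k}\|u\|\|v\|\quad\text{for all }v\in S.
\]
\end{proposition}
\begin{proof}
Fix an integer $K\ge p+3$. In this proof, hidden constants depend only on $p$ and $K$. The symbol $L^{O(1)}$ denotes a power of $L$ whose exponent depends only on~$p$.

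\emph{Step 1: the mesh.} Set $\eps:=L^{-1/2}$, $z:=\eps(t-L/2)$ and $R:=|\log\eps|$. Take $\chi\in C_c^\infty(-2,2)$ with $\chi=1$ on $[-1,1]$, and define
\[
\kappa:=1+\chi(z/R)\sum_{1\le j<K}\eps^j\kappa_j,\qquad W=(W_2,\dots,W_{p+1}):=\chi(z/R)\,e^{-z^2/2}\sum_{0\le j<K}\eps^jw_j .
\]
Polynomials are bounded by powers of $R$ on $|z|\le2R$. So $\kappa\to1$ uniformly, and each $z$-derivative of $\kappa$ and of $W$ is bounded uniformly in $L$. Let $\{\cdot\}_K$ denote the truncation of an operator series to the powers $\eps^j$ with $j<K$, where $\kappa$ is treated as a given function. Then
\begin{equation}\label{eq:res}
\sup_z|\{\BB\}_KW|\lesssim\eps^K .
\end{equation}
For $|z|\le R$, this follows from Lemma~\ref{lem:formal} and Taylor's formula in $\eps$, whose remainder is bounded by $\eps^Ke^{-z^2/2}$ times a polynomial in $|z|$. For $|z|\ge R$, the Gaussian is smaller than any power of~$\eps$.

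Let $\varphi(t):=\int_{L/2}^t\kappa\dd t$. Define nodes $t_j$ by $\varphi(t_j)=j$ for the integers $|j|\le L/4$. They enclose the support of $W$. Divide each of the two remaining intervals into equal steps of length $1+O(1/L)$. All steps of the resulting mesh are $1+o(1)$.

\emph{Step 2: the discrete function.} Let $z_j$ correspond to $t_j$. By \eqref{eq:poisson}, in the sense of distributions,
\[
u:=\sum_\xi u_\xi=\sum_{j,n}(-1)^j\frac{W_n(z_j)}{\kappa(z_j)}\frac{(t-t_j)_+^{n-1}}{(n-1)!}\in S,\qquad\text{where }u_\xi:=\sum_{n=2}^{p+1}J^n(W_ne^{i\xi\varphi}).
\]
The vector of jumps of $u',\dots,u^{(p)}$ at $t=L/2$ tends to $w_0$. By an inverse estimate, $\|u\|\gtrsim1$.

We compare $u_\xi$ with a compactly supported function. Set
\[
G_\xi:=e^{i\xi\varphi}\sum_n\{D_\xi^{-n-p-1}\}_KW_n,\qquad g_\xi:=\partial_t^{p+1}G_\xi .
\]
We have $\partial_t(Ae^{i\xi\varphi})=(D_\xi A)e^{i\xi\varphi}$ for every amplitude $A(z)$. Homogeneity in $\xi$ and $K\ge p+3$ therefore give, uniformly in $t$,
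\begin{equation}\label{eq:wkb}
\partial_t^lG_\xi=e^{i\xi\varphi}\sum_n\{D_\xi^{l-n-p-1}\}_KW_n+O(\eps^K\xi^{-2}),\qquad0\le l\le2p+2 .
\end{equation}
For $l=2p+2$, the sum on the right-hand side equals $\partial_t^{p+1}u_\xi$. Both $u_\xi$ and $g_\xi$ vanish near $t=0$, so integration yields
\begin{equation}\label{eq:ug}
\|u_\xi-g_\xi\|_{H^1(0,L)}\lesssim L^{O(1)}\eps^K\xi^{-2}.
\end{equation}
Also, $g_\xi=O(\xi^{-2})$ and $g_\xi'=W_2e^{i\xi\varphi}/(i\xi\kappa)+O(\xi^{-2})$. The series $\sum g_\xi$ and $\sum u_\xi$ thus converge in $H^1(0,L)$.

\emph{Step 3: the Hilbert transformation of a wave packet.} Let $F:=g_\xi''+\lambda_*g_\xi$. It has the form $A(z)e^{i\xi\varphi}$, where $A$ is supported in $|z|\le2R$ and each of its derivatives is bounded uniformly in $\xi$ and $L$. For $\xi>0$, the definition of $\HT$ gives
\[
\HT^*F+iF=\frac2L\sum_{l\ge0}\Big(\int_0^LF(s)e^{i\omega_ls}\dd s\Big)\sin\omega_lt .
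\]
The phase of the integrand has derivative $\xi\kappa+\omega_l\gtrsim\xi+\omega_l$. After $K$ integrations by parts, the integral is $O(L\eps^K(\xi+\omega_l)^{-K})$. Negative $\xi$ follow by conjugation. Hence
\begin{equation}\label{eq:bed}
\|\HT^*F+i\sgn(\xi)F\|\lesssim L^{O(1)}\eps^K\xi^{-2}.
\end{equation}

\emph{Step 4: the residual.} The functions $v=(t-\tau)_+^{m-1}/(m-1)!$, where $\tau<L$ is a node and $2\le m\le p+1$, form a basis of $S$. For such $v$, we use \eqref{eq:ug}, \eqref{eq:cons} and \eqref{eq:bed}, and integrate by parts $m$ times:
\[
b_{\lambda_*}(u,v)=-\sum_\xi i\sgn(\xi)(-1)^m\big(\partial_t^{p+1-m}(\partial_t^2+\lambda_*)G_\xi\big)(\tau)+O(L^{O(1)}\eps^K).
\]
The sum vanishes unless $\tau$ is one of the nodes $t_j$. At $t_j$, we have $e^{i\xi\varphi}=(-1)^j$ for all $\xi$. By \eqref{eq:wkb} and \eqref{eq:B}, the sum then equals $(-1)^j(\{\BB\}_KW)_m(z_j)+O(\eps^K)$, which is $O(\eps^K)$ by~\eqref{eq:res}.

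A general $v\in S$ has $O(L)$ coefficients in this basis. They are jumps of derivatives of $v$, so each is $O(\|v\|)$. Therefore
\[
|b_{\lambda_*}(u,v)|\lesssim L^{O(1)}L^{-K/2}\|u\|\|v\|,
\]
and it suffices to take $K$ large.
\end{proof}

\subsection{Proof of Theorem~\ref{th:3}}
Set $L:=T\sqrt{\mu/\lambda_*}$. Rescaling $(0,T)$ to $(0,L)$ turns $\mu$ into $\lambda_*$ and preserves the stability constant. By Proposition~\ref{prop:trap} and \eqref{eq:quasi}, for each $k$ and all large $\mu$ there is a mesh with $C(\TT,\mu)\ge\sqrt{\lambda_*}L^{k-1}$ whose steps differ from $\sqrt{\lambda_*/\mu}$ by a relative amount of at most $1/k$. Letting $k\to\infty$ slowly with $\mu$ defines $\TT_\mu$ and proves~i).

For ii), note that $\mu_n\to\infty$ by the min-max principle. Let $\mathcal D$ be the Fr\'echet space of smooth functions on $\R^{d+1}$ that vanish outside $Q_T$. By Baire's theorem, it suffices to show that, for each $k$, the set of $f\in\mathcal D$ with $\sup_n\mu_n^{-k}\|u_n\|_{L^2(Q_T)}<\infty$ is meager. Suppose that it is not. By the Banach--Steinhaus theorem, there is $m$ such that
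\begin{equation}\label{eq:BS}
\|u_n\|_{L^2(Q_T)}\lesssim\mu_n^k\|f\|_{H^m(Q_T)}
\end{equation}
for all $f\in\mathcal D$, and by density for all $f\in H^m_0(Q_T)$. Here and below, constants are independent of $n$ and~$f$.

The solution $u_n$ depends only on the scalar products of $f$ with the elements of $\mathcal X_n:=V_n^\bx\otimes\HT S(\TT_{\mu_n})$. By \eqref{eq:Hder}, an inverse estimate in time, and the choice of $\mu_n$,
\[
\|w\|_{H^1(Q_T)}\lesssim\sqrt{\mu_n}\,\|w\|_{L^2(Q_T)}\quad\text{for all }w\in\mathcal X_n .
\]
Let $\|w\|_{L^2(Q_T)}=1$. We set $w$ to zero in a boundary strip of width $r$, and mollify at scale $r/2$. Since $Q_T$ is Lipschitz, this gives $\tilde w\in C_c^\infty(Q_T)$ with
\[
\|w-\tilde w\|_{L^2(Q_T)}\lesssim(r\sqrt{\mu_n})^{1/2}+r\sqrt{\mu_n},\qquad\|\tilde w\|_{H^m(Q_T)}\lesssim r^{-m}.
\]
Taking for $r$ a small multiple of $\mu_n^{-1/2}$ shows that $\|w\|_{L^2(Q_T)}\lesssim\mu_n^{m/2}\|w\|_{H^{-m}(Q_T)}$ on $\mathcal X_n$. By the Hahn--Banach theorem, for each $f\in L^2(Q_T)$ there is $\tilde f\in H_0^m(Q_T)$ that has the same scalar products with $\mathcal X_n$ and satisfies $\|\tilde f\|_{H^m(Q_T)}\lesssim\mu_n^{m/2}\|f\|_{L^2(Q_T)}$. Thus \eqref{eq:BS} implies
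\[
\|u_n\|_{L^2(Q_T)}\lesssim\mu_n^{k+m/2}\|f\|_{L^2(Q_T)}\quad\text{for all }f\in L^2(Q_T).
\]
We apply this to sources in the eigenspace of $\mu_n$ and use an inverse estimate. The result is $C(\TT_{\mu_n},\mu_n)\lesssim\mu_n^{k+(m+1)/2}$, which contradicts~i).\qed

\section{Conclusion}
On uniform time meshes, the Hilbert-transform scheme is stable without a CFL condition, but only with a loss of space derivatives. Its lowest-order version converges optimally for all Courant numbers. No polynomial degree gives both optimal order and stability on general quasi-uniform meshes: even degrees lose one order, and odd degrees can diverge for smooth data.

\smallskip\noindent
Several questions remain open. For $p\ge2$, we do not know the smallest exponent $M$, nor whether the projection $\Pi_s$ of the source is needed. For even $p$, we do not know whether a polynomial stability bound holds on nonuniform meshes. Finally, the piecewise uniform meshes of the experiments in~\cite{LSZ2022} are covered neither by Theorem~\ref{th:2} nor by Theorem~\ref{th:3}.

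\end{document}
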